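# PPAD-Completeness of the Many-Bidder All-Pay Auction with Continuous Bids and Independent Private Values

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines the complexity of computing an equilibrium of the all-pay auction with one prize, continuous bids, linear costs and asymmetric independent private values. Finding an approximate Bayesian Nash equilibrium at inverse-polynomial accuracy is PPAD-complete. Hardness holds when no bidder has more than seven possible values, and also when all values have strictly positive densities on a common support. It does not depend on the tie-breaking rule. The proof perturbs a complete-information auction in which bidders can drop out at arbitrary quantiles, and uses these quantiles as the variables of a circuit. At any fixed accuracy, an approximate equilibrium can be found in polynomial time. The problem therefore has a polynomial-time approximation scheme, but no fully polynomial one unless every problem in PPAD can be solved in polynomial time.

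## 1 Introduction

This paper asks whether an equilibrium of the all-pay auction with asymmetric independent private values can be computed efficiently. With two bidders the model is well understood. Amann and Leininger (1996) characterize the equilibrium by a differential equation, Siegel (2014) constructs it for finitely many types, and Ding (2026) gives a formula for arbitrary distributions. With any number of bidders and known values, Baye, Kovenock and de Vries (1996) describe all equilibria. Much less is known when values are private and there are more than two bidders. Parreiras and Rubinchik (2010) show that bidders may then drop out or bid discontinuously. Numerical methods exist (e.g., Bichler, Fichtl and Oberlechner, 2022), but to our knowledge neither an efficient general algorithm nor a hardness result has been available.

The main result is that the problem is PPAD-complete (Theorem 1). It is thus as hard as finding a Nash equilibrium of a general finite game. The result uses the textbook model: bidders are risk neutral, share a common prior, pay their bids, and may bid any nonnegative number.

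The argument is carried out in quantile space. In the auctions we construct, a bidder's top quantiles bid high, and the bid function then jumps down. The quantile at which it jumps stores a number. Small steps in other bidders' values make their payoffs depend on sums of the stored numbers. Those bidders also compete at low bids, and so they determine where each jump occurs.

The main obstacle is that the model leaves little room to encode a computation. Every bidder faces the same distribution of the highest bid, corrected only for that bidder's own contribution. Ties cannot be exploited, and only the value distributions can be chosen. Moreover, the intended bidding pattern must be forced in every approximate equilibrium.

The first contribution is to remove the special features on which related hardness results rely. For first-price auctions, PPAD-hardness is known with subjective priors (Filos-Ratsikas et al., 2023), with a specially designed tie-breaking rule (Chen and Peng, 2023), and with correlated values (Chen et al., 2026). All three results use a finite set of bids. For Tullock contests, Bichler, Ghosh and Sahitaj (2026) prove PPAD-hardness with finite effort menus and non-convex costs. We are not aware of an earlier PPAD-hardness result for a standard single-item auction with continuous bids and independent private values.

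The second contribution concerns the search for explicit solutions. Theorem 1 applies already to the problem of estimating each bidder's probability of exceeding one given bid. Unless PPAD is tractable, no formula or procedure that can be evaluated in polynomial time extends the two-bidder solutions to an arbitrary number of bidders.

The closest work in method is Chen and Peng (2023). We borrow their device of making serious bids rare, so that winning probabilities are nearly linear. Their circuit is written into the tie-breaking rule, whereas ours must be written into the values. For this we perturb the continuum of equilibria found by Baye, Kovenock and de Vries (1996). The source of hardness is the Pure-Circuit problem of Deligkas et al. (2024).

Two further results describe the scope of the theorem. Hardness persists for strictly positive densities (Corollary 1), and it disappears at fixed accuracy (Proposition 1).

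Section 2 states the model and the main theorem and explains the construction. Section 3 gives the two further results, and Section 4 concludes. The Appendix contains the remaining proofs.

## 2 The Hardness of Equilibrium

There are $n\ge2$ bidders and one prize. Bidder $i$'s value is drawn independently from a commonly known c.d.f. $F_i$. Each bidder observes their own value and submits a bid in $\mathbb R_+$. The highest bidder wins and all bids are paid. Ties are broken uniformly unless stated otherwise. A profile of mixed strategies is an *$\varepsilon$-equilibrium* if no bidder can gain more than $\varepsilon$ in ex ante expected payoff by changing strategy.

The problem **All-Pay** is defined as follows. The input consists of finitely supported distributions $F_1,\dots,F_n$ on $[0,1]$, with rational values and probabilities, and an integer $1/\varepsilon$ written in unary. The output is an $\varepsilon$-equilibrium in finitely supported rational strategies.

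Given continuous bid c.d.f.s $G_1,\dots,G_n$, define for $q\in(0,1]$ and $b\ge0$
$$
Q_i(q)=\min\{v:F_i(v)\ge q\},\qquad b_i(q)=\min\{b:G_i(b)\ge q\},\qquad X_i(b)=\prod_{k\ne i}G_k(b).
$$
Thus quantile $q$ has value $Q_i(q)$ and bids $b_i(q)$, and $X_i$ is the probability of winning. We divide each type's payoff by its value and call $1/Q_i(q)$ its *cost*. The first lemma allows us to work with monotone bid functions of quantiles. It is stated for rescaled values, which is the form used later.

**Lemma 1.** *Suppose that all values lie in $[1/2,\bar v]$ and that each has probability at least $p$. Let $0<\xi<1$ and $\varepsilon=p\xi^2/(576n^3\bar v)$. Take an $\varepsilon$-equilibrium under any tie-breaking rule, with bid c.d.f.s $\hat G_i$. Then there are continuous c.d.f.s $G_i$, with bounded supports and $G_i(0)=0$, such that for all $i$, all $b\ge0$ and all $q\in(0,1]$:*

(i) *Closeness:* $\;G_i(b)-\xi\le\hat G_i(b)\le G_i(b+\xi)+\xi$.

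(ii) *Optimality:* $\;X_i(b_i(q))-b_i(q)/Q_i(q)\ge X_i(b)-b/Q_i(q)-\xi$.

The proof is in Appendix A.1. The lemma is an approximate, many-bidder version of the quantile representation in Ding (2026, Lemma 2); see also Milgrom and Weber (1985). The step that deletes poor bids follows Daskalakis, Goldberg and Papadimitriou (2009).

**Theorem 1.** *All-Pay is PPAD-complete. There is a constant $c$ such that it is PPAD-hard with $\varepsilon=n^{-c}$ and at most seven values per bidder. Hardness holds under every tie-breaking rule. It holds even if the required output is only the list $\hat G_1(\beta),\dots,\hat G_n(\beta)$, to within $\varepsilon$, for some $\varepsilon$-equilibrium and one given bid $\beta$.*

**Remark 1.** Ex ante approximation is a weak requirement, so the hardness also covers interim and exact equilibria. The last sentence of the theorem makes it independent of how strategies are represented, provided their bid c.d.f.s can be estimated efficiently.

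Appendix A.2 contains the proof. Here we describe the construction informally.

There is one strong bidder, with two very high values, and there are many weak bidders, with values close to $1$. A weak bidder exceeds a bid $y$ with a small probability $\delta a_i(y)$. The strong bidder's optimality fixes the total of these probabilities, so that
$$
\sum_i a_i(y)\approx\varphi(y) \tag{1}
$$
for a function $\varphi$ that we choose. Write the c.d.f. of the highest bid as $y+\delta h(y)$ plus a constant. Dividing it by $1-\delta a_i(y)$ gives bidder $i$'s winning probability. To first order, a weak type with cost $1+\delta c$ therefore maximizes
$$
h(y)+y\,a_i(y)-cy. \tag{2}
$$

**Example 1.** Let $c=0$ for all weak types and let $\varphi(y)=\Gamma(1-y)$. Choose any numbers $t_i\ge0$, at least one of them infinite, and define $\alpha(y)$ by $\sum_i\min\{t_i,\alpha(y)\}=\varphi(y)$. Put $a_i=\min\{t_i,\alpha\}$ and $h(y)=-y\alpha(y)$. Then (2) is nonpositive, and it is zero wherever $i$ bids. So the drop-out levels $t_i$ are arbitrary, as in Baye, Kovenock and de Vries (1996). A bidder who is still active at quantile $1-\delta a$ bids
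$$
Y(a)=1-\frac1\Gamma\sum_i\min\{a,t_i\}. \tag{3}
$$

The construction confines the levels $t_1<\dots<t_K$ of $K$ *variable bidders* to disjoint windows. If $a$ lies between windows $k$ and $k+1$, then (3) is an affine function of $t_1+\dots+t_k$. By the envelope theorem, a small step in a bidder's cost at level $a$ adds a positive multiple of this partial sum to the payoffs of that bidder's lower types.

A variable bidder can read only earlier variables in this way. Feedback comes from *relay bidders*, who read any partial sums and remain active down to very low bids. There they leave one at a time. The marginal type of variable bidder $j$ chooses between a high bid and a low bid at which relays $0,\dots,j$ are still active. The payoff from the low bid rises with the payoffs of those relays. Hence $t_j$ responds positively to what bidder $j$ reads and negatively to what these relays read. These two responses suffice to simulate any Pure-Circuit instance.

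## 3 The Scope of the Result

The hard instances have atoms, and they require a fine accuracy. This section shows that the first feature is inessential and the second is essential.

### 3.1 Continuous Value Distributions

**Corollary 1.** *The hardness in Theorem 1 also holds when every value distribution has a strictly positive, piecewise constant density on $[0,1]$ with at most fifteen pieces.*

*Proof.* Take a hard instance with accuracy $\varepsilon$ and let $\lambda=\varepsilon/5$. Replace each value $v$ by a random value $v'$. With probability $1-\lambda$, it is uniform on $[(1-\lambda)v,(1-\lambda)v+\lambda]$, and otherwise it is uniform on $[0,1]$. The resulting densities have the stated form, and $\mathbb E|v'-v|\le2\lambda$.

Given a $\lambda$-equilibrium of the new auction, let each original type $v$ draw $v'$ and bid as $v'$ does. Bid distributions are unchanged. Each bidder's payoff and best-response payoff change by at most $2\lambda$. The result is an $\varepsilon$-equilibrium of the original auction with the same bid c.d.f.s. ∎

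### 3.2 Fixed Accuracy

**Proposition 1.** *An $\varepsilon$-equilibrium of an All-Pay instance can be computed in time $(n/\varepsilon)^{O(1/\varepsilon)}$ times a polynomial in the input length.*

The proof, in Appendix A.3, guesses the distribution of the highest bid and assembles matching strategies by dynamic programming. Searching over an aggregate is a known approach; see Daskalakis and Papadimitriou (2015) for anonymous games and Chen and Peng (2023) for first-price auctions. By Theorem 1, the running time cannot be made polynomial in $1/\varepsilon$ unless every PPAD problem can be solved in polynomial time.

## 4 Conclusion

This paper classifies the complexity of approximate equilibrium in the all-pay auction with independent private values. The problem is polynomial at fixed accuracy and PPAD-complete at inverse-polynomial accuracy. Very little private information is needed for hardness: in the finite hard instances, all bidders but one have nearly the same, nearly known value.

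The analysis has two limitations. The reduction uses a growing number of bidders, so it does not address a fixed number greater than two. It also relies on the drop-out equilibria of the all-pay format, and it says nothing about first-price auctions with independent values.

## A Omitted proofs

Throughout, $u=v\pm t$ means $|u-v|\le t$.

### A.1 Proof of Lemma 1

*Removing atoms.* Suppose bidder $i$ raises every bid by $2\varepsilon$. This costs $2\varepsilon$ and preserves every win. It also wins whenever $i$ previously lost while within $\varepsilon$ of the highest bid. Since values are at least $1/2$, that event has probability at most $6\varepsilon$. So the two highest bids are within $\varepsilon$ of each other with probability at most $6n\varepsilon$.

Add independent noise, uniform on $[0,\varepsilon]$, to all bids. The winner changes with probability at most $6n\varepsilon$, so each payoff falls by at most $6n\bar v\varepsilon+\varepsilon$. No deviation wins more often than before. The new profile is therefore an atomless $8n\bar v\varepsilon$-equilibrium.

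*Removing poor bids.* Put $\xi_0=\xi/(6n)$. In payoffs divided by value, each type has expected regret at most $16n\bar v\varepsilon/p=\xi_0^2$. By Markov's inequality, it puts probability at most $\xi_0$ on bids with regret above $\xi_0$. Delete these bids, renormalize, and call the resulting c.d.f.s $G_i$.

Each c.d.f. moves by at most $\xi_0$, which gives (i). Each $X_i$ moves by at most $n\xi_0$, so the remaining bids have regret at most $3n\xi_0=\xi/2$. By continuity, this holds on the whole support of each type. In particular, the supports are compact.

*Sorting.* Fix $q$, and let $b=b_i(q)$ and $v=Q_i(q)$. The bid $b$ lies in the support of some type $\hat v$.

Values of at least $v$ have probability greater than $1-q$, and bids of at most $b$ have probability $q$. So some type $v'\ge v$ has a support point $b'\le b$. Values of at most $v$ have probability at least $q$, and for every $t>0$, bids above $b-t$ have probability greater than $1-q$. By compactness, some type $v''\le v$ has a support point $b''\ge b$.

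Write $f_v(z)=X_i(z)-z/v$. For $z\le z'$, the difference $f_v(z')-f_v(z)$ is nondecreasing in $v$. Suppose $\hat v\ge v$. For $z\ge b$,
$$
f_v(z)-f_v(b)\le f_{\hat v}(z)-f_{\hat v}(b)\le\xi/2 .
$$
This applies in particular to $z=b''$. For $z<b$,
$$
f_v(z)-f_v(b'')\le f_{v''}(z)-f_{v''}(b'')\le\xi/2 .
$$
Hence $f_v(z)-f_v(b)\le\xi$ for all $z$. The case $\hat v\le v$ is symmetric, using $(v',b')$. This proves (ii). ∎

### A.2 Proof of Theorem 1

#### Membership in PPAD

Restrict bids to $\{0,1/J,\dots,1\}$, where $J=2/\varepsilon$. Against strategies on this grid, rounding a bid in $[0,1]$ up to the grid loses at most $1/J$. Bids above $1$ are worse than $0$. So it suffices to find an $\varepsilon/2$-equilibrium of the grid game.

Treat each type as a player, with mixed strategy $s_t$ and vector of payoffs $U_t(s)\in[-1,1]^{J+1}$. The winning probability at bid $b$ is
$$
\int_0^1\prod_{k\ne i}\bigl(\Pr[b_k<b]+z\Pr[b_k=b]\bigr)\,dz .
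$$
Thus $U_t$ is computable in polynomial time and has a polynomial Lipschitz constant. Map each $s_t$ to the Euclidean projection of $s_t+U_t(s)$ onto the simplex. If $s_t$ moves by at most $\lambda$, the projection inequality bounds that type's regret by $\lambda(2+\sqrt{J+1})$.

For polynomially computable and polynomially continuous self-maps of a polytope, finding a point that moves by at most a given tolerance is in PPAD (Etessami and Yannakakis, 2010, Proposition 2.2). Hence All-Pay is in PPAD.

The proof of hardness has five steps.

#### Step 1: Nested systems

A Pure-Circuit instance has nodes $1,\dots,\nu$, each the output of exactly one gate. Each gate involves three distinct nodes. A solution assigns $0$, $1$ or $\bot$ to every node, subject to two rules.

- A NOR gate has two inputs and one output. If both inputs are $0$, the output is $1$. If some input is $1$, the output is $0$.
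- A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

Finding a solution is PPAD-complete (Deligkas et al., 2024, Theorem 2.1).

A *nested system* has variables $x_j\in[0,\ell_j]$ for $j=1,\dots,K$, where $0<\ell_j\le1$. It also has constants $d_j$ and nonnegative coefficients $P_{jk}$ (for $k<j$) and $R_{jk}$. Define
$$
S_k=x_1+\dots+x_k,\qquad r_w=\sum_{k=1}^K R_{wk}S_k,\qquad
\Phi_j=d_j+\sum_{k<j}P_{jk}S_k-\sum_{w\le j}r_w , \tag{A.1}
$$
with $S_0=0$. A point $x$ is a *solution* if $x_j=\ell_j$ whenever $\Phi_j>8K^2$, and $x_j=0$ whenever $\Phi_j<-8K^2$.

**Lemma 2.** *Let $\ell=1/(40\nu)$. From a Pure-Circuit instance one can construct in polynomial time a nested system with $K=3\nu$, caps $\ell_j\in\{\ell,1\}$ and polynomially bounded coefficients. Each row of $P$ has at most four nonzero entries, and each row of $R$ has at most two. Any point within $\ell/100$ of a solution, in every coordinate, yields a solution of the instance.*

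*Proof.* We build the system with tolerance $\tau=\ell/200$ in place of $8K^2$. Multiplying $d$, $P$ and $R$ by $8K^2/\tau$ then gives the lemma. The first $\nu$ variables represent the nodes and have cap $\ell$. The others have cap $1$.

For the output $p$ of a NOR gate with inputs $u,v$, let $f_p=x_u+x_v-\ell/2$. For the two outputs of a PURIFY gate with input $u$, let $f_p=\ell/4-x_u$ and $f_p=3\ell/4-x_u$, respectively. Then $|f_p|\le2\ell$. Since $x_u=S_u-S_{u-1}$, we can write $f_p=f_p(0)+\sum_{k\le\nu}g_{pk}S_k$ with at most four nonzero coefficients, each $1$ or $-1$. Let $g^+$ and $g^-$ be the positive and negative parts of $g$. For $p\le\nu$, define
$$
A_p=\sum_{k\le p}\Bigl(S_k+S_{\nu+k}-\frac k2\Bigr),\qquad
C_p=\sum_{k\le p}\Bigl(S_{2\nu+k}-\frac{\nu+k}2\Bigr),
$$
$$
\tilde f_p=f_p(0)+\sum_{k\le\nu}\Bigl[g_{pk}^+S_k+g_{pk}^-\Bigl(S_{\nu+k}-\frac k2\Bigr)\Bigr].
$$
With $\Lambda=(3\nu^2+1)/\tau$, take
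$$
r_p=S_{2\nu+p},\qquad r_{\nu+p}=\Lambda(S_p+S_{\nu+p}),\qquad r_{2\nu+p}=\Lambda S_{2\nu+p}.
$$
Choose $d$ and $P$ so that
$$
\Phi_p=-C_p,\qquad \Phi_{\nu+p}=-C_\nu-\Lambda A_p,\qquad
\Phi_{2\nu+p}=-C_\nu-\Lambda A_\nu-\Lambda(C_p-\tilde f_p).
$$
The only nonzero entries of $P$ come from $\Lambda\tilde f_p$, so the system has the required form. Note that $|C_\nu|\le3\nu^2$.

We use the following observation twice. Let $t\le1/12$, let $z_{-1}=z_0=0$, and suppose
$$
z_p-2z_{p-1}+z_{p-2}=\chi_p-\tfrac12\pm\tfrac14 ,
$$
where $\chi_p=0$ if $z_p>t$ and $\chi_p=1$ if $z_p<-t$. Then $|z_p|\le t$ for all $p$. Indeed, at a first violation, $z_p>t$ would give $z_p\le3t-1/4\le0$, and $z_p<-t$ is symmetric.

Fix a solution. If $A_p>\tau$, then $\Phi_{\nu+p}<-1$ and $x_{\nu+p}=0$. If $A_p<-\tau$, then $x_{\nu+p}=1$. The second difference of $A$ at $p$ is $x_{\nu+p}-1/2\pm(\nu+1)\ell$. By the observation, $|A_p|\le\tau$. Hence $S_{\nu+k}-k/2=-S_k\pm2\tau$, and $\tilde f_p=f_p\pm8\tau$.

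Next put $z_p=C_p-f_p$. If $z_p>10\tau$, then $\Phi_{2\nu+p}<-1$ and $x_{2\nu+p}=0$. If $z_p<-10\tau$, then $x_{2\nu+p}=1$. The second difference of $C$ at $p$ is $x_{2\nu+p}-1/2$, plus $S_{2\nu}-\nu/2$ when $p=1$. That of $f$ is at most $8\ell$ in absolute value. So the second difference of $z$ is $x_{2\nu+p}-1/2\pm(\nu+9)\ell$. The observation gives $\Phi_p=-f_p\pm10\tau$. Consequently,
$$
f_p>\ell/8\ \Rightarrow\ x_p=0,\qquad f_p<-\ell/8\ \Rightarrow\ x_p=\ell. \tag{A.2}
$$

Given an estimate of $x_p$ within $\ell/100$, assign $0$ if it is at most $0.1\ell$, assign $1$ if it is at least $0.9\ell$, and assign $\bot$ otherwise. A node assigned $0$ has $x_p\le0.11\ell$, and a node assigned $1$ has $x_p\ge0.89\ell$. So (A.2) gives the NOR rule and the copying rule of PURIFY. Finally, the first output of a PURIFY gate is $1$ if $x_u>3\ell/8$, and otherwise its second output is $0$. ∎

#### Step 2: The auction

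Fix the system from Lemma 2. Let $L\ge K^2$ be a polynomially bounded integer that bounds $|d_j|$, $K\sum_kP_{jk}$ and $K\sum_kR_{jk}$ for all $j$. Then $0\le r_w\le L$. Set
$$
m=40L,\qquad Z=m(K+2)^2,\qquad \sigma=Z^2,\qquad D_k=\frac{k\sigma}{k+1}\quad(1\le k\le K+1),
$$
$$
\Gamma=\sum_{j=1}^KD_j+(K+1)\sigma,\qquad \theta=\Gamma^{-3},\qquad\rho=\Gamma^{-5},\qquad\eta=\Gamma^{-6},\qquad\gamma=\sigma/\rho .
$$
Consecutive $D_k$ differ by more than $1$. Define
$$
\varphi(y)=\begin{cases}\Gamma(1-y)&\rho\le y\le1,\\ \Gamma(1-\rho)+\gamma(\rho-y)&0\le y\le\rho.\end{cases}
$$

There are $N=2K+1$ weak bidders: variable bidders $j=1,\dots,K$ and relay bidders $w=0,\dots,K$. As a bidder's subscript, $j$ always denotes a variable bidder, $w$ a relay, and $i$ either kind. Put $R_{0k}=0$, so that $r_0=0$. Let
$$
\mu_w=m(K+1-w),\qquad E_j=\sum_{w>j}\mu_w,\qquad T_j=D_j+\ell_j,\qquad T_w=\sigma+\mu_w .
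$$
Then $\sum_w\mu_w\le Z/2$ and $\Gamma+1\le\sum_iT_i\le\Gamma+Z-2$. For $0\le k\le K$, let
$$
y_k^*=1-\frac1\Gamma\Bigl(\sum_{j\le k}D_j+(N-k)D_{k+1}\Bigr),\qquad \hat y=\frac{y_K^*}2 .
$$
The numbers $y_k^*$ decrease in $k$, and
$$
\Gamma y_K^*=\frac{(K+1)\sigma}{K+2},\qquad \hat y\ge\frac1{4(K+2)}. \tag{A.3}
$$

Define weights and constants by
$$
\omega_{wk}=R_{wk},\qquad V_w=0,\qquad
\omega_{jk}=\frac{P_{jk}}{j+1}+\mathbf 1\{k=j-1\},\qquad V_j=\rho\,\frac{d_j+E_j-\sigma}{j+1},
$$
where undefined entries of $P$ and $R$ are zero. For *levels* $a\in[0,T_i)$, define
$$
c_i(a)=-V_i+\rho\Gamma\sum_{k=0}^K\omega_{ik}\bigl(\mathbf 1\{a\ge D_{k+1}\}-y_k^*\bigr). \tag{A.4}
$$
This is a nondecreasing step function with at most five jumps. Both $|c_i|$ and the sum of its jumps are at most $\rho\Gamma(L+2)\le\theta$.

Finally, let $\zeta=c_0\eta/\gamma$, where $c_0>0$ is a sufficiently small absolute rational constant. Let $\delta=\zeta^2/\gamma$ and $\xi=\delta\zeta$. The value distributions are specified through costs.

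- Weak bidder $i$ has cost $1+\delta c_i(a)$ at quantile $1-\delta a$, for $a\in[0,T_i)$. These are the *regular* types. All remaining quantiles, of total probability at least $1-\zeta^2$, have cost $1+\zeta$. This is the *floor* type.
- The strong bidder $H$ has cost $\delta\Gamma$ with probability $1-\rho$, and cost $\delta\gamma=\zeta^2$ with probability $\rho$.

Each bidder has at most seven values. All values lie in $[1/2,1/\delta]$, and each has probability at least $\delta\ell$.

#### Step 3: Linearization

A *linear outcome* consists of an interval $I=[y_-,1]$ with $y_-\ge\rho/2$, a continuous function $h$ on $I$ with $h(1)=0$, and continuous nonincreasing functions $a_i$ on $I$ with $a_i(y_-)=T_i$ and $a_i(1)=0$. Write
$$
\pi_i(y)=h(y)+y\,a_i(y),\qquad y_i(a)=\min\{y\in I:a_i(y)\le a\}\quad(0\le a<T_i).
$$
We call $y_i(a)$ the *bid* of $i$ at level $a$. It satisfies $a_i(y_i(a))=a$. We require three conditions.

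- **(L1)** $\sum_ia_i(y)=\varphi(y)\pm\eta$ on $I$.
- **(L2)** Each $y_i(a)$ maximizes $\pi_i(y)-c_i(a)y$ over $I$ to within $\eta$.
- **(L3)** $y_i(0)=1$ for some $i$.

**Lemma 3.** *Let the c.d.f.s $G_i$ satisfy Lemma 1(ii) in this auction, and let $\bar b$ be the highest bid of any weak bidder. Then $\bar b=1+O(\zeta)$, and there is a linear outcome with $1-G_i(\bar by)=\delta(a_i(y)\pm\eta)$ on $I$.*

*Proof.* All constants hidden in $O(\cdot)$ are absolute. Let $M$ be the product of the weak bidders' c.d.f.s, so that $X_H=M$.

*The strong bidder's distribution.* Comparing each weak bid with zero gives $\bar b\le(1+\xi)/(1-\delta)\le1+\zeta$. Comparing each bid of $H$ with $\bar b$ shows that $M\ge1-2\zeta^2$ on the support of $G_H$. Hence, for every weak $i$ and every $b$,
$$
(1-2\zeta^2)G_H(b)\le X_i(b)\le G_H(b). \tag{A.5}
$$
Moreover, $b_i(1/2)$ is at most the lowest point of the support of $G_H$. This is a floor bid that never wins. So it is at most $\xi$, and its optimality gives
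$$
X_i(b)\le(1+\zeta)b+\xi\quad\text{for all }b. \tag{A.6}
$$
Thus $G_H(b)\le b+O(\zeta)$ everywhere. Let $\mathcal B$ be the union of the weak bidders' supports. On $\mathcal B$, comparison with zero gives $G_H(b)\ge(1-\delta)b-\xi\ge b-O(\zeta)$.

Consider a gap $(b',b'')$ of $\mathcal B$. Since $M$ is constant on it and $\xi=\delta\zeta$, bidder $H$ makes no bid in $(b'+\zeta,b'']$. Therefore
$$
b''-O(\zeta)\le G_H(b'')\le G_H(b'+\zeta)\le b'+O(\zeta),
$$
so every gap has length $O(\zeta)$. Likewise, $H$ makes no bid above $\bar b+\zeta$, so $1\le\bar b+O(\zeta)$. We conclude that
$$
\bar b=1+O(\zeta),\qquad G_H(b)=b+O(\zeta)\ \text{ on }[0,\bar b+\zeta],\qquad b_H(q)=q+O(\zeta).
$$

*The total weak mass.* The cost of $H$ at quantile $q\ne\rho$ is $-\delta\varphi'(q)$. For two quantiles $q<q'$ with the same value, optimality in both directions gives
$$
M(b_H(q'))-M(b_H(q))=\delta\bigl(\varphi(q)-\varphi(q')\bigr)+O(\delta\gamma\zeta).
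$$
The bids at $q=\rho$ and just above $\rho$ differ by $O(\zeta)$. By optimality of the lower one, $M$ differs between them by $O(\delta\gamma\zeta)$. Similarly, $1-M(b_H(1))=O(\delta\gamma\zeta)$. Adding these estimates yields $1-M(b_H(q))=\delta\varphi(q)+O(\delta\gamma\zeta)$.

Since $M$ is monotone and $\varphi$ is $\gamma$-Lipschitz, it follows that $1-M(\bar by)=\delta\varphi(y)+O(\delta\gamma\zeta)$ for $y\in[\rho/2,1]$. On this range $1-M=O(\zeta^2)$, and
$$
1-M\le\sum_i(1-G_i)\le-\log M=1-M+O(\zeta^4).
$$
With $\bar a_i(y)=(1-G_i(\bar by))/\delta$, we obtain
$$
\sum_i\bar a_i(y)=\varphi(y)+O(\gamma\zeta)\quad\text{on }[\rho/2,1]. \tag{A.7}
$$

*Floor bids.* Let $f$ be a floor bid of a weak bidder $i'$. Let $b<f$ be a bid of a regular type of bidder $i$, with cost $\kappa=1\pm\delta$. By (A.5) and the floor type's optimality,
$$
X_i(f)\ge X_{i'}(f)-2\zeta^2\ge(1+\zeta)f-\xi-2\zeta^2 .
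$$
The regular type's optimality and (A.6) then give $(1+\zeta-\kappa)(f-b)\le2\zeta^2+3\xi$. So $f-b=O(\zeta)$.

Let $\bar by_*$ be the highest floor bid. Since $\varphi(3\rho/4)\ge\sum_iT_i+1$, (A.7) implies $y_*\ge3\rho/4$. We can therefore choose $y_-=y_*-O(\zeta)\ge\rho/2$ so that all regular bids exceed $\bar by_-$. Then $\bar a_i(y_*)\le T_i\le\bar a_i(y_-)$ for all $i$.

Put $a_i=\min\{\bar a_i,T_i\}$ on $I=[y_-,1]$. By (A.7), the total truncation error is at most $\sum_i(\bar a_i(y_-)-\bar a_i(y_*))=O(\gamma\zeta)$. This gives (L1) for small $c_0$. Also $b_i(1-\delta a)=\bar b\,y_i(a)$ for $a<T_i$, so (L3) holds.

*Payoffs.* Let $X=G_HM$, and define $h$ by $\delta h(y)=X(\bar by)-\bar by-X(\bar b)+\bar b$. On $I$ we have $X(\bar by)=y+O(\zeta)$ and $X_i=X/(1-\delta\bar a_i)$, with $\bar a_i=O(\gamma)$. So for $|c|\le1$,
$$
X_i(\bar by)-(1+\delta c)\bar by=X(\bar b)-\bar b+\delta\bigl[\pi_i(y)-cy\bigr]+O(\delta\gamma\zeta).
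$$
Lemma 1(ii) now gives (L2) with error $O(\gamma\zeta)$, which is at most $\eta$ for small $c_0$. ∎

#### Step 4: Linear outcomes solve the system

**Lemma 4.** *In any linear outcome, put $t_i=a_i(\hat y)$ and $x_j=t_j-D_j$. Then $x$ is a solution of the nested system. Moreover, $a_j$ is constant on $[\hat y,3\hat y/2]$ for each variable bidder $j$.*

*Proof.* Note that $y_i(a)>\hat y$ exactly when $a<t_i$. Define $Y$ by (3), and put $\theta'=\Gamma^{-2}/8$. By (A.3), $\theta'\ge5\theta/\hat y$.

**Claim 1.** *If $a<t_i$, then $y_i(a)=Y(a)\pm\theta'$.*

*Proof.* Apply (L2) to the bidder in (L3). Since $h\le\pi_i$ and $\pi_i(1)=0$ for every $i$, this gives
$$
h(y)\le\theta(1-y)+\eta\quad\text{on }I. \tag{A.8}
$$
For any $i$, we have $\pi_i=h$ at $y_i(0)$. So (L2) at level $0$ gives $\pi_i\le3\theta$ on $I$. Comparison with $y=1$ gives $\pi_i\ge-2\theta$ at every bid of $i$. Since $\pi_{i'}-\pi_i=y(a_{i'}-a_i)$, for every $i'$ we have
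$$
a_{i'}(y)\le a_i(y)+\theta'\quad\text{at every bid }y\ge\hat y\text{ of }i. \tag{A.9}
$$
Now let $y=y_i(a)$ and $a'=a_{i'}(y)$. Then $a'\le\min\{a,t_{i'}\}+\theta'$. If $a'<\min\{a,t_{i'}\}$, then $y'=y_{i'}(a')$ lies in $(\hat y,y]$. Applying (A.9) at this bid of $i'$ gives $a\le a_i(y')\le a'+\theta'$.

In all cases, therefore, $a_{i'}(y)=\min\{a,t_{i'}\}\pm\theta'$. Sum over $i'$ and use (L1) together with $N\theta'+\eta\le\Gamma\theta'$. ∎

Let $u_i(a)=\max_{y\in I}\{\pi_i(y)-c_i(a)y\}$, and define
$$
W_i(a)=-c_i(a)+\rho\Gamma\sum_{k:\,D_{k+1}\le a}\omega_{ik}\bigl(1-Y(D_{k+1})\bigr).
$$

**Claim 2.** *Let $a<T_i$. If $a\le t_i$, then $u_i(a)\ge W_i(a)-\rho$. If $a<t_i$, then $u_i(a)\le W_i(a)+\rho$.*

*Proof.* Taking $y=1$ gives $u_i(0)\ge-c_i(0)=W_i(0)$. If $t_i>0$, then $y_i(0)\ge1-\theta'$ by Claim 1. So (L2) and (A.8) give $u_i(0)\le W_i(0)+2\theta\theta'+2\eta$.

Both $u_i$ and $W_i$ change only where $c_i$ jumps. Consider a jump of size $\Delta$ at a level $D\le t_i$. There $W_i$ changes by $-\Delta Y(D)$. The higher-cost type can copy the bids made at levels just below $D$. By Claim 1, $u_i$ therefore changes by at least $-\Delta(Y(D)+\theta')-\eta$. If $D<t_i$, the lower-cost type can copy $y_i(D)$, so $u_i$ changes by at most $-\Delta(Y(D)-\theta')+\eta$.

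The accumulated error is at most $3\theta\theta'+(K+3)\eta\le\rho$. ∎

Substituting (A.4), we can write
$$
W_i(a)=V_i+\rho\Gamma\sum_{k:\,D_{k+1}>a}\omega_{ik}y_k^*+\rho\sum_{k:\,D_{k+1}\le a}\omega_{ik}\hat S_k, \tag{A.10}
$$
where
$$
\hat S_k=\Gamma\bigl(y_k^*-Y(D_{k+1})\bigr)=\sum_i\min\{D_{k+1},t_i\}-\sum_{j\le k}D_j-(N-k)D_{k+1}.
$$
Because $t_j\le D_j+1$, we always have $\hat S_k\le K$.

**Claim 3.** *Every variable bidder has $t_j\ge D_j$, and every relay has $t_w>D_{K+1}$.*

*Proof.* By (L1) at $\hat y$ and (A.3), the average of the $t_w$ is at least
$$
\sigma-\frac{\sigma}{2(K+2)}-1\ge D_{K+1}+Z .
$$
Choose a relay with $t_w\ge D_{K+1}+Z$. Claim 2 and (A.10) give $u_w(D_{K+1})\le\rho(L+1)$. Hence, for $y\le\hat y$,
$$
h(y)+y(D_{K+1}+Z)\le\pi_w(y)\le\rho(L+1)+\theta y .
$$
If any bidder $i$ bids $y\le\hat y$ at a level $a\le D_{K+1}$, it follows that
$$
u_i(a)\le\rho(L+1)-y(Z-2\theta)+\eta<-\rho, \tag{A.11}
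$$
since $y\ge\rho/2$.

Suppose the claim fails, and let $i$ be a violator with the smallest $t_i$. Then $t_i\le D_{K+1}$ and $t_i<T_i$, so (A.11) applies at $a=t_i$.

Take any $k$ with $D_{k+1}\le t_i$. By minimality, $t_j\ge D_j$ for all $j\le k$, and every other weak bidder $i'$ has $t_{i'}\ge D_{k+1}$. Thus $\hat S_k\ge0$. If $i$ is a relay, (A.10) now gives $W_i(t_i)\ge0$. If $i$ is variable bidder $j$, then $t_j<D_j$, so the first sum in (A.10) contains the term $k=j-1$. By (A.3),
$$
W_j(t_j)\ge-\rho\,\frac{\sigma+L}2+\rho\sigma\,\frac{K+1}{K+2}\ge0 .
$$
In both cases Claim 2 gives $u_i(t_i)\ge-\rho$, which contradicts (A.11). ∎

Thus $x_j\in[0,\ell_j]$ and $\hat S_k=S_k$. For $a<t_j$, Claim 1 gives
$$
y_j(a)\ge Y(D_{K+1})-\theta'\ge2\hat y-K/\Gamma-\theta'>3\hat y/2 .
$$
This proves the last assertion of the lemma.

From now on, $c_i$, $u_i$ and $W_i$ refer to the lowest-valued regular type of $i$. This type occupies the levels from $D_j$ onward for variable bidder $j$, and it includes the levels from $D_{K+1}$ onward for a relay. Claim 2 and (A.10) give
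$$
u_w=\rho(r_w\pm1),\qquad u_j\ge W_j-\rho,\qquad u_j\le W_j+\rho\ \text{ if }x_j>0. \tag{A.12}
$$
Define
$$
B_j=\frac{\rho}{j+1}\Bigl(\sum_{w\le j}r_w+E_j-\sigma\Bigr).
$$
By (A.1) and (A.10),
$$
\frac{(j+1)(W_j-B_j)}\rho=\Phi_j+(j+1)S_{j-1}. \tag{A.13}
$$

The next two claims show that $B_j$ is approximately the best payoff from a low bid. By (L1) at $y_-$, we have $y_-<\rho$. Write points of $I$ below $\rho$ as $y=\rho(1-s)$, so that $\varphi(y)=\Gamma-\Gamma\rho+\sigma s$. Then (L1) gives $\sigma s\le Z$, and hence $sZ\le1$ and $\sigma s^2\le1$.

**Claim 4.** *For $y\in I$ with $y\le\hat y$, we have $\pi_j(y)-c_jy\le B_j+\rho(3K+5)/(j+1)$.*

*Proof.* Sum the inequalities $\pi_w(y)-c_wy\le\rho(r_w+1)$ over $w\le j$. By (L1) and the bounds $a_i\le T_i$,
$$
\sum_{w\le j}a_w(y)\ge\varphi(y)-\Gamma+(j+1)\sigma-E_j-K-\eta .
$$
Also $(j+1)a_j(y)\le j\sigma+j+1$. Together these give
$$
(j+1)\bigl(\pi_j(y)-c_jy\bigr)\le\rho\sum_{w\le j}r_w+\rho(K+1)-g(y),
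$$
where $g(y)=y\bigl(\varphi(y)-\Gamma+\sigma-E_j-2K-2\bigr)$. For $y\le\rho$,
$$
g(y)=\rho(1-s)\bigl(\sigma(1+s)-E_j-2K-2-\Gamma\rho\bigr)\ge\rho(\sigma-E_j-2K-4).
$$
On $[\rho,\hat y]$ the function $g$ is concave, and $g(\hat y)\ge\hat y(\sigma/2-Z)\ge\rho\sigma$. So the same lower bound holds there, and the claim follows. ∎

**Claim 5.** *We have $u_j\ge B_j-13\rho(K+1)/(j+1)$.*

*Proof.* For $y\in[y_-,\rho]$, put
$$
\tilde a_w(y)=a_w(y)-\sigma,\qquad A(y)=\sum_w\tilde a_w(y),\qquad z(y)=-h(y)/\rho-(1-s)\sigma .
$$
By Claim 3, each variable bidder has $D_j\le a_j\le D_j+1$ on this range. So (L1) gives $A(y)=\sigma s\pm(K+1)$. Since $\tilde a_w\le\mu_w$ for all $w$, it follows that $|\tilde a_w|\le Z$.

Thus $a_w>D_{K+1}$, so relay bids in this range come from the lowest-valued regular types. Also $s|\tilde a_w|\le1$, so $(\pi_w(y)-c_wy)/\rho=\tilde a_w(y)-z(y)\pm2$. By (A.12) and (L2),
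$$
\tilde a_w\le z+r_w+3\ \text{ everywhere},\qquad \tilde a_w\ge z+r_w-4\ \text{ at bids of }w. \tag{A.14}
$$

Let $y\le\rho$ be a bid of some relay. Applying (A.14) to that relay, whose $\tilde a$ is nonincreasing, shows that $z(y')\ge z(y)-7$ for all $y'\le y$. Any relay $w$ with $a_w(y)<T_w$ has a bid $y'\le y$ at level $a_w(y)$. Hence $\tilde a_w(y)\ge z(y)+r_w-11$. At every relay bid $y\le\rho$, we therefore have
$$
\tilde a_w(y)=\min\{\mu_w,z(y)+r_w\}\pm11\quad\text{for all }w. \tag{A.15}
$$

Put $z^*=m(K+1-j)-m/2$ and
$$
A^*=\sum_w\min\{\mu_w,z^*\}=(j+1)z^*+E_j .
$$
Then $A(\rho)\le K+1<A^*<A(y_-)$. Let $y$ be the smallest point with $A(y)=A^*$. Some relay has a strictly larger $a_w$ at every point below $y$, so $y$ is a bid of that relay. By (A.15),
$$
\sum_w\min\{\mu_w,z(y)+r_w\}=A^*\pm11(K+1). \tag{A.16}
$$

This forces $|z(y)-z^*|<m/4$. Otherwise, since $0\le r_w\le L$ and $m/4=10L$, the sum would differ from $A^*$ by at least $9L(j+1)\ge18K^2>11(K+1)$. Consequently, the minimum in (A.16) equals $z(y)+r_w$ for $w\le j$, and it equals $\mu_w$ for $w>j$. Therefore
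$$
(j+1)z(y)+\sum_{w\le j}r_w+E_j\le\sigma s+12(K+1).
$$
Finally, $a_j(y)\ge D_j=\sigma-\sigma/(j+1)$, so
$$
\frac{u_j}\rho\ge-z(y)-\frac{(1-s)\sigma}{j+1}-1\ge\frac{B_j}\rho-\frac{13(K+1)}{j+1}. \qquad ∎
$$

We can now finish the proof of Lemma 4. If $x_j<\ell_j$, then $y_j(t_j)\le\hat y$ is a bid of the lowest-valued regular type. By (L2), Claim 4 and (A.12),
$$
W_j-\rho\le B_j+\rho\,\frac{3K+5}{j+1}+\eta .
$$
By (A.13), $\Phi_j\le5K+7\le8K^2$.

If $x_j>0$, then Claim 5 and (A.12) give $W_j+\rho\ge B_j-13\rho(K+1)/(j+1)$. By (A.13), $\Phi_j\ge-(K+1)(K+13)\ge-8K^2$. Hence $x$ is a solution. ∎

#### Step 5: Decoding

Let $\varepsilon$ be given by Lemma 1, with $p=\delta\ell$, $\bar v=1/\delta$ and $\xi=\delta\zeta$. Take any $\varepsilon$-equilibrium under any tie-breaking rule, with bid c.d.f.s $\hat G_i$. Lemmas 1, 3 and 4 produce a solution $x$ of the nested system.

Let $\beta=5\hat y/4$. Both $\beta/\bar b$ and $(\beta+\xi)/\bar b$ lie in $[\hat y,3\hat y/2]$, where each $a_j$ equals $t_j$. By Lemma 1(i) and Lemma 3,
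$$
\frac{1-\hat G_j(\beta)}\delta=D_j+x_j\pm2\eta .
$$
Since $2\eta+\varepsilon/\delta\le\ell/100$, estimates of the numbers $\hat G_j(\beta)$ to within $\varepsilon$ determine $x$ to within $\ell/100$. Lemma 2 then solves the Pure-Circuit instance.

Multiplying all values and bids, including $\beta$, by $\delta$ places the values in $[0,1]$ and replaces $\varepsilon$ by $\delta\varepsilon$. There are $n=6\nu+2$ bidders. Every number in the construction is rational with polynomial length, and $1/(\delta\varepsilon)$ is bounded by a fixed polynomial in $n$. This completes the proof of Theorem 1. ∎

### A.3 Proof of Proposition 1

Let $J=4/\varepsilon$ and $\beta_l=l/J$. Describe a monotone strategy on $\{\beta_0,\dots,\beta_J\}$ by its c.d.f. $G_i(l)$, so that the quantiles in $(G_i(l-1),G_i(l)]$ bid $\beta_l$. Put $G_i(-1)=0$ and $X_i(l)=\prod_{k\ne i}G_k(l)$, and define
$$
\mathrm{Reg}_i=\mathbb E\max_{0\le l\le J}\{v_iX_i(l)-\beta_l\}-\sum_{l=0}^J\int_{G_i(l-1)}^{G_i(l)}\bigl(Q_i(q)X_i(l-1)-\beta_l\bigr)\,dq .
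$$
The first term lets deviations win all ties, and the second lets actual bids lose them. So $\mathrm{Reg}_i$ bounds bidder $i$'s gain from any deviation in the continuous auction.

We first show that some profile has $\mathrm{Reg}_i\le2/J$ for all $i$. Take an exact equilibrium of the finite game with bids $\beta_0,\dots,\beta_{J+1}$ and uniform tie-breaking. The bid $\beta_{J+1}>1$ is never used. Let $U$ be the equilibrium payoff of type $v$ of bidder $i$. Deviating to $\beta_{l+1}$ shows that $U\ge vX_i(l)-\beta_l-1/J$ for every $l\le J$.

Ties are won with probability at most $1/2$. So each bid $\beta_l$ that the type uses satisfies $U\le v(X_i(l-1)+X_i(l))/2-\beta_l$, and hence $vX_i(l-1)-\beta_l\ge U-1/J$. Reassigning the bids monotonically to values preserves their distribution, and it can only raise the expectation of $vX_i(l-1)$. Thus $\mathrm{Reg}_i\le2/J$.

Let $\lambda=1/(J(n+J))$, and let $k_0$ be the least integer with $(1+\lambda)^{-k_0}\le\lambda$. Round each $G_i(l)$, for $l\ge0$, up to the nearest number $(1+\lambda)^{-k}$ with $0\le k\le k_0$. Each $X_i(l)$ changes by at most $n\lambda$. Each bidder's bid changes on a set of quantiles of measure at most $J\lambda$. So the rounded profile has
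$$
\mathrm{Reg}_i\le2/J+2(n+J)\lambda=\varepsilon .
$$

A rounded strategy is a vector of $J$ exponents. The products $X(l)=\prod_iG_i(l)$ are determined by the sum of these vectors, which takes at most $(nk_0+1)^J$ values. For each candidate sum, use $X_i=X/G_i$ to list the rounded strategies of bidder $i$ with $\mathrm{Reg}_i\le\varepsilon$. Dynamic programming over partial sums then finds one listed strategy per bidder with the required total, whenever such a choice exists.

Some candidate succeeds, and every success is an $\varepsilon$-equilibrium. Since $k_0$ is polynomial in $n/\varepsilon$, the running time is as stated. ∎
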